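\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\av}{\underline{a}}
\newcommand{\bv}{\underline{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Parabolic Conjugation and Height Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: parabolic subgroup, nilpotent cone, invariant subspace, height filtration.

AMS Classification: 17B08, 15A21, 14L30.}}

\begin{abstract}
Boos and Bulois determined the parabolic subgroups of a general linear group over an infinite field that have finitely many conjugacy classes of nilpotent matrices in their Lie algebra. We give a short, self-contained proof of their theorem. An extension lemma for height filtrations reduces all finite cases to linear algebra in dimension at most five. All infinite cases follow from one dimension count.
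\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

By the Jordan normal form, the nilpotent $n\times n$-matrices fall into finitely many conjugacy classes. If the matrices and the base changes are required to preserve a flag, this may fail, and whether it does depends on the dimensions in the flag.

Several instances of this question have a long history. For a complete flag, the number of classes is finite exactly when $n\leq 5$ \cite{BH,Ka}; L.~Hille and G.~R\"ohrle extended this to nilradicals of parabolic subalgebras \cite{HiRoe}. For a single subspace, S.~Murray showed that it is finite exactly when the dimension or the codimension is at most $5$ \cite{Mur}. The general case was settled by M.~Boos and M.~Bulois \cite{BB}.

To state their result, fix an infinite field $K$. Let $P\subseteq\GL_n(K)$ be the group of invertible block upper triangular matrices with block sizes $\bv=(b_1,\dots,b_p)$, let $\pp$ be its Lie algebra, and let $\N_\pp$ be the set of nilpotent elements of $\pp$. We write $\bv\leq_c\bv'$ if $\bv$ arises from $\bv'$ by deleting and decreasing entries.

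\begin{Mtheorem}[Boos--Bulois]
Conjugation by $P$ has finitely many orbits on $\N_\pp$ if and only if $\bv$ or its reverse is $\leq_c$ one of the vectors
\begin{equation}\label{eq:four}
(5,k,1),\quad (1,3,k,1),\quad (3,1,k,1),\quad (1,1,1,k,1)\qquad (k\geq 1).
\end{equation}
Up to reversal, the finite cases are those of list \ref{app:fin} and the infinite cases are those of list \ref{app:inf}. Thus six blocks, three blocks of size at least $2$, or two blocks of size at least $6$ each force infinitely many orbits.
\end{Mtheorem}

The only proof known to us is the original one. It obtains the infinite cases from families of representations of tame quivers by covering theory. Its longest part concerns the finite cases \cite[Section~5]{BB}. There, labeled Young diagrams of unbounded size are reduced by five kinds of base change, with separate algorithms for different Jordan types, and the algorithms are then revisited for each family in \eqref{eq:four}.

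Our proof needs no normal form for the flag in $K^n$. In each family \eqref{eq:four}, the flag consists of a hyperplane $H$ of $V=K^n$ and a flag in a subspace $U$ of dimension at most $5$. For $x\in\N_\pp$, consider the chain
\[V\supseteq H\supseteq xV\supseteq xH\supseteq x^2V\supseteq\cdots.\]
We show that the position of $U$ in $V$ is determined by the intersections of $U$ with this chain. So the ambient space can be traded for \emph{one additional flag in $U$}, and $k$ disappears from the problem.

After some preliminaries in Sections \ref{sect:theory} and \ref{sect:flags}, we treat the infinite cases in Section \ref{sect:infinite} and the finite cases in Section \ref{sect:finite}. Section \ref{sect:proof} shows that no case is left over.

Several ingredients come from earlier work. Without the hyperplane, our extension lemma is the step used by I.~Kaplansky and G.~Mackey to prove Ulm's theorem \cite{KM}. Replacing an embedded subgroup by its height function is the starting point of the theory of valuated groups of R.~Hunter, F.~Richman and E.~Walker \cite{HRW}. For parabolic subgroups, the closest precedent is due to A.~Evseev \cite{Ev}. By a counting argument over finite fields, he expresses class numbers for a parabolic with an arbitrarily large first block through class numbers in the remaining dimension. The tangent space argument of Section \ref{sect:infinite} goes back to R.~Richardson and E.~Vinberg \cite{Ri,Vi}, and the seven gradings to which we apply it are read off from \cite[Figures~1 and~2]{BB}. What we add is the insertion of $H$ into the height filtration and the resulting uniform treatment of \eqref{eq:four}. No result of these papers is assumed below.

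\section{Theoretical background}\label{sect:theory}

All vector spaces are finite-dimensional. We use three textbook facts.

\begin{enumerate}[(A)]
\item A nilpotent operator $x$ over any field has a \emph{Jordan basis}, that is, a basis which is a disjoint union of \emph{strings} $u,xu,\dots,x^{s-1}u$ with $x^su=0$. We call $u$ the \emph{first} vector of its string.
\item For representations of a finite quiver, $M\oplus L\cong M'\oplus L$ implies $M\cong M'$. This follows from the Krull--Schmidt theorem.
\item Let an algebraic group $G$ over an algebraically closed field act on a variety. Then the orbit of a point $x$ is smooth, locally closed, and of dimension $\dim G-\dim G_x$ (see \cite{Bo}).
\end{enumerate}

Given a nilpotent operator $x$, a subspace $U$ is called \emph{stable} if $xU\subseteq U$. Since $x$ is nilpotent on each subquotient, it kills every stable line, its image lies in every stable hyperplane, and every chain of stable subspaces refines to a stable complete flag.

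\section{Actions in the context of flags}\label{sect:flags}

\subsection{Translation}

A \emph{flag} of type $\bv$ in $V$ is a chain $0=V_0\subseteq V_1\subseteq\dots\subseteq V_p=V$ with $\dim V_i/V_{i-1}=b_i$. A \emph{flagged operator} $(V,x,V_\bullet)$ of type $\bv$ is a nilpotent operator $x$ on $V$ with a stable flag of that type. Isomorphisms are linear bijections respecting the operators and the flags.

Every flag of type $\bv$ is isomorphic to the standard one in $K^n$, whose automorphism group is $P$. Hence the $P$-orbits in $\N_\pp$ correspond bijectively to the isomorphism classes of flagged operators of type $\bv$. We call $\bv$ \emph{finite} or \emph{infinite} according to the number of these classes. Entries of $\bv$ are positive unless stated otherwise; inserting a zero only repeats a member of the flag.

\subsection{Reductions}

We say that $\bv'$ \emph{refines} $\bv$ if $\bv'$ can be cut into consecutive segments with sums $b_1,\dots,b_p$. The following standard reductions are also used in \cite[Section~3.2]{BB}.

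\begin{lemma}\label{lem:red}
Let $\bv$ be infinite. If $\bv'$ is the reverse of $\bv$, or $\bv'$ refines $\bv$, or $\bv\leq_c\bv'$, then $\bv'$ is infinite.
\end{lemma}

\begin{proof}
Passing to the dual space and the flag of annihilators reverses the type. If $\bv'$ refines $\bv$, then every flagged operator of type $\bv$ arises from one of type $\bv'$ by forgetting subspaces.

If $\bv\leq_c\bv'$, insert zeros into $\bv$ so that $\bv'-\bv$ is defined and non-negative. Now take the direct sum with a fixed flagged operator of type $\bv'-\bv$. Flagged operators are representations of a linear quiver with a loop at each vertex, so this is injective on isomorphism classes by (B).
\end{proof}

We say that $\bv$ \emph{splits in three} if it can be cut into three consecutive segments, each with sum at least $2$.

\begin{lemma}\label{lem:shapes}
If $p\geq2$ and $\bv$ does not split in three, then $\bv$ or its reverse has one of the following shapes, with $k,l\geq1$:
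\[(k,l),\quad(1,k,l),\quad(1,k,l,1),\quad(k,1,l),\quad(1,k,1,l),\quad(1,k,1,l,1).\]
\end{lemma}

\begin{proof}
This is clear for $p=2$, and for $p=3$ because some entry equals $1$. Let $p\geq4$. Then $\bv$ begins with a segment $(k)$ or $(1,k)$ of sum at least $2$, and ends with a segment $(l)$ or $(l,1)$ of sum at least $2$. These segments are disjoint, so the entries between them have sum at most $1$.
\end{proof}

\section{Infinite cases via gradings}\label{sect:infinite}

Assign integer degrees $w_1,\dots,w_n$ to the standard basis vectors of $K^n$. Let $\pp_d$ be the span of the matrix units $E_{ij}\in\pp$ with $w_j-w_i=d$. Then $\pp=\bigoplus_d\pp_d$ and $[\pp_d,\pp_{d'}]\subseteq\pp_{d+d'}$. The elements of $\pp_1$ lower degrees, so $\pp_1\subseteq\N_\pp$.

\begin{lemma}\label{lem:count}
If $\bv$ is finite, then $\dim\pp_1<\dim\pp_0$ for every choice of degrees.
\end{lemma}

\begin{proof}
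A bar denotes the corresponding object over an algebraic closure of $K$. Since $K$ is infinite, $\pp_1$ is dense in the irreducible variety $\bar\pp_1$. It is covered by finitely many orbits, so some $\bar P$-orbit $\Orb$ meets $\bar\pp_1$ in a dense subset. By (C), this subset is open in $\bar\pp_1$. For a point $x$ in it, we obtain $\bar\pp_1\subseteq T_x\Orb$.

The stabilizer of $x$ is the set of invertible elements of the vector space $\{y\in\bar\pp\mid[y,x]=0\}$, and so has the same dimension as this space. By (C), the inclusion $[\bar\pp,x]\subseteq T_x\Orb$ is therefore an equality. Taking components of degree $1$ gives $\bar\pp_1=[\bar\pp_0,x]$. The inequality follows, because the identity matrix lies in $\bar\pp_0$ and commutes with $x$.
\end{proof}

\begin{proposition}\label{prop:infinite}
The vectors $(2,2,2)$, $(6,6)$, $(1,4,6)$, $(1,4,4,1)$, $(4,1,4)$, $(1,2,1,4)$ and $(1,2,1,2,1)$ are infinite.
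\end{proposition}

\begin{proof}
We write the degrees as a word of digits, with bars between the blocks. Then $\dim\pp_d$ counts the pairs of positions $(i,j)$ such that $w_j=w_i+d$ and $i$ is not in a later block than $j$. In the table, these pairs are grouped by the value of $w_i$.
\[
\begin{array}{l|l|r|r}
\bv & w_1\dots w_n & \dim\pp_0 & \dim\pp_1\\ \hline
(2,2,2) & 01|12|23 & 1{+}3{+}3{+}1=\phantom{0}8 & 2{+}4{+}2=\phantom{0}8\\
(6,6) & 011223|233445 & 1{+}4{+}7{+}7{+}4{+}1=24 & 2{+}6{+}8{+}6{+}2=24\\
(1,4,6) & 1|1223|233445 & 3{+}7{+}7{+}4{+}1=22 & 6{+}8{+}6{+}2=22\\
(1,4,4,1) & 1|1223|2334|4 & 3{+}7{+}7{+}3=20 & 6{+}8{+}6=20\\
(4,1,4) & 0112|2|2334 & 1{+}4{+}6{+}4{+}1=16 & 2{+}6{+}6{+}2=16\\
(1,2,1,4) & 1|12|2|2334 & 3{+}6{+}4{+}1=14 & 6{+}6{+}2=14\\
(1,2,1,2,1) & 1|12|2|23|3 & 3{+}6{+}3=12 & 6{+}6=12
\end{array}
\]
In each row $\dim\pp_1=\dim\pp_0$, so $\bv$ is infinite by Lemma \ref{lem:count}.
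\end{proof}

\section{Finite cases}\label{sect:finite}

In this section, $K$ may be any field.

\begin{theorem}\label{thm:finite}
The vectors \eqref{eq:four} are finite.
\end{theorem}

We remove the last two blocks in Subsections \ref{ssect:heights} and \ref{ssect:two}, and solve the remaining small problems in Subsections \ref{ssect:basis} and \ref{ssect:main}.

\subsection{Heights}\label{ssect:heights}

Let $x$ be a nilpotent operator on $V$ and let $H$ be a subspace containing $xV$. Put
\[H^{2j}=x^jV,\qquad H^{2j+1}=x^jH\qquad(j\geq0).\]
Then $V=H^0\supseteq H^1\supseteq\cdots$ is a chain of stable subspaces which reaches $0$, and $xH^j=H^{j+2}$ for all $j$. An \emph{isometry} is a linear bijection $f\colon U\to U'$ between stable subspaces of $V$ which commutes with $x$ and satisfies
\begin{equation}\label{eq:isometry}
f(U\cap H^i)=U'\cap H^i\qquad\text{for all } i.
\end{equation}

\begin{lemma}\label{lem:extension}
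Every isometry $f\colon U\to U'$ extends to an isometry $V\to V$.
\end{lemma}

\begin{proof}
It suffices to extend $f$ by one dimension when $U\neq V$. Let $j$ be maximal with $H^j\not\subseteq U$ and pick $v\in H^j\setminus U$. Then $xv\in H^{j+2}\subseteq U$ and $f(xv)\in H^{j+2}=xH^j$. Choose $v'\in H^j$ with $xv'=f(xv)$.

We can arrange that $v'\notin U'$. Indeed, suppose that $v'=f(u)$ with $u\in U$. Then $u\in H^j$ and $xu=xv$, so $v-u$ lies in $Z=H^j\cap\ker x$ but not in $U$. As $f(U\cap Z)=U'\cap Z$, we get $\dim(U'\cap Z)<\dim Z$. Now add an element of $Z\setminus U'$ to $v'$.

Setting $f(v)=v'$ gives a bijection $U\oplus Kv\to U'\oplus Kv'$ of stable subspaces which commutes with $x$. Condition \eqref{eq:isometry} persists for $i\leq j$, since $v,v'\in H^i$. It persists for $i>j$, since then $H^i\subseteq U$, and so $f(H^i)=H^i$ by dimension.
\end{proof}

\subsection{Reduction to two flags}\label{ssect:two}

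\begin{definition}
A vector $\av=(a_1,\dots,a_r)$ is \emph{doubly finite} if there are only finitely many isomorphism classes of quadruples $(U,x,F,G)$, where $x$ is a nilpotent operator on $U$, $F$ is a stable flag of type $\av$, and $G$ is a stable complete flag.
\end{definition}

\begin{proposition}\label{prop:two}
If $\av$ is doubly finite, then $(\av,k)$ and $(\av,k,1)$ are finite for all $k\geq1$.
\end{proposition}

\begin{proof}
Let $(V,x,V_\bullet)$ be a flagged operator of type $(\av,k)$ or $(\av,k,1)$, with $\dim V=n$. Put $U=V_r$ and $H=V_{r+1}$. Then $H$ is either $V$ or a stable hyperplane, so it contains $xV$. Consider two invariants:
\begin{enumerate}[(i)]
\item the isomorphism class of $(V,x,H)$;
\item the isomorphism class of the space $U$ equipped with $x|_U$, the flag $(V_i)_{i\leq r}$ and the chain $(U\cap H^j)_{0\leq j\leq 2n}$.
\end{enumerate}
They determine the flagged operator up to isomorphism. For if two flagged operators agree in (i), we may assume that they share $V$, $x$ and $H$. If they also agree in (ii), there is an isometry $U\to U'$ carrying $V_i$ to $V_i'$ for all $i\leq r$. Its extension to $V$ by Lemma \ref{lem:extension} preserves $H^1=H$, and so is an isomorphism of flagged operators.

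The chain in (ii) refines to a stable complete flag of $U$, and is recovered from that flag and the numbers $\dim (U\cap H^j)$. Since $\av$ is doubly finite, (ii) takes finitely many values.

For type $(\av,k)$ we have $H=V$, so (i) takes finitely many values by (A). Thus $(\av,k)$ is finite. This applies in particular to the vector $(1)$, which is trivially doubly finite. So $(1,n-1)$ is finite, and then so is $(n-1,1)$ by Lemma \ref{lem:red}. This says that (i) takes finitely many values for type $(\av,k,1)$ as well.
\end{proof}

\subsection{Change of basis}\label{ssect:basis}

Let $x$ be a nilpotent operator on a space $U$ with two stable flags, of any types. A basis is \emph{adapted} if each member of either flag is spanned by a subset of it. A stable subspace inherits two flags by intersection.

\begin{lemma}\label{lem:step}
Suppose that a hyperplane $W$ of $U$ is a member of one of the flags and has an adapted Jordan basis. After rescaling its strings, this basis extends by a vector $e$ to an adapted basis of $U$ such that $xe$ is a sum, possibly empty, of basis vectors from distinct strings. In particular, the matrix of $x$ has entries in $\{0,1\}$.

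If $W$ contains all proper members of both flags, the summands can be taken to be the first vectors of their strings.
\end{lemma}

\begin{proof}
Let $E$ be the smallest member of the other flag which is not contained in $W$. Any $e\in E\setminus W$ gives an adapted basis of $U$, because each member $M$ of either flag lies in $W$ or equals $(M\cap W)\oplus Ke$.

The space $D=E\cap W$ contains $xe$. It is stable and spanned by basis vectors, hence by final segments of some of the strings. The first vectors of these segments span $D$ modulo $xD$. After changing $e$ by an element of $D$, the vector $xe$ is therefore a linear combination of these first vectors. Rescaling the strings turns the non-zero coefficients into $1$. In the situation of the last sentence of the lemma, $D=W$.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that one flag is $0\subseteq U$, that the other is a complete flag $G$, and that $m=\dim U\leq4$. Then $U$ has an adapted Jordan basis, or else $m=4$ and there is a basis with $G_i=\langle e_1,\dots,e_i\rangle$ and
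\begin{equation}\label{eq:exception}
xe_1=0,\qquad xe_2=e_1,\qquad xe_3=0,\qquad xe_4=e_2+e_3.
\end{equation}
\end{lemma}

\begin{proof}
We use induction, the case $m=1$ being clear. The hyperplane $W=G_{m-1}$ has an adapted Jordan basis. Lemma \ref{lem:step} extends it to a basis with $G_i=\langle e_1,\dots,e_i\rangle$ in which $xe_m$ is a sum of first vectors of distinct strings.

Suppose that $e_i$ and $e_j$ occur in this sum, with $i<j$ and $xe_i=0$. Replacing $e_j$ by $e_i+e_j$ gives another adapted Jordan basis of $W$ and shortens the sum. Repeat this as long as possible. If at most one summand remains, we have a Jordan basis of $U$. Otherwise $e_1$ is not a summand, since $xe_1=0$. So $m=4$, the summands are $e_2$ and $e_3$, and $xe_2\neq0$. The strings of $W$ are then $(e_2,e_1)$ and $(e_3)$, which is \eqref{eq:exception}.
\end{proof}

\subsection{Main cases}\label{ssect:main}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
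By Proposition \ref{prop:two}, it suffices to show that $(5)$, $(1,3)$, $(3,1)$ and $(1,1,1)$ are doubly finite. Duality exchanges $(1,3)$ and $(3,1)$. For each of the three remaining types, we show that every quadruple $(U,x,F,G)$ has an adapted basis in which $x$ has entries in $\{0,1\}$. This leaves finitely many possibilities for $x$, $F$ and $G$.

\medskip
\noindent{\bf Type $(3,1)$.} On the hyperplane $W=F_1$, the flag $F$ induces $0\subseteq W$ and $G$ induces a complete flag. By Lemma \ref{lem:four}, $W$ has an adapted Jordan basis, and Lemma \ref{lem:step} applies.

\medskip
\noindent{\bf Type $(1,1,1)$.} Each flag induces one stable line in the plane $W=F_2$. If the two lines coincide, $W$ has an adapted Jordan basis by Lemma \ref{lem:four}. If not, generators of the two lines form such a basis, as $x$ kills both. Again Lemma \ref{lem:step} applies.

\medskip
\noindent{\bf Type $(5)$.} Let $W=G_4$. By Lemmas \ref{lem:step} and \ref{lem:four}, we may assume that $W$ has a basis as in \eqref{eq:exception}. Since $xW=\langle e_1,e_2+e_3\rangle$, there is a vector $e_5\notin W$ with $xe_5=\alpha e_4+\beta e_2$. If $\alpha=0$, rescale $e_5$ so that $\beta\in\{0,1\}$. Otherwise rescale $e_5$ so that $\alpha=1$, and replace $e_4$ by $e_4+\beta e_2$ and $e_3$ by $e_3+\beta e_1$. The new basis is adapted, still satisfies \eqref{eq:exception}, and has $xe_5=e_4$.
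\end{proof}

\section{Proof of the Main Theorem}\label{sect:proof}

If $\bv$ or its reverse is $\leq_c$ a vector in \eqref{eq:four}, then $\bv$ is finite by Theorem \ref{thm:finite} and Lemma \ref{lem:red}. This includes the case $p=1$.

If $\bv$ splits in three, then it refines a triple with all entries at least $2$. It is then infinite by Lemma \ref{lem:red}, since $(2,2,2)$ is.

By Lemma \ref{lem:shapes}, only the six shapes in the following table remain, up to reversal.
\[
\begin{array}{l|c|l|l}
\bv & (k_0,l_0) & \text{if } k<k_0 & \text{if } l<l_0\\ \hline
(k,l) & (6,6) & (5,l,1) & (5,k,1)\\
(1,k,l) & (4,6) & (1,3,l,1) & (5,k,1)\\
(1,k,l,1) & (4,4) & (1,3,l,1) & (1,3,k,1)\\
(k,1,l) & (4,4) & (3,1,l,1) & (3,1,k,1)\\
(1,k,1,l) & (2,4) & (1,1,1,l,1) & (3,1,k,1)\\
(1,k,1,l,1) & (2,2) & (1,1,1,l,1) & (1,1,1,k,1)
\end{array}
\]
If $k<k_0$, then $\bv$ is $\leq_c$ the vector in the third column. If $l<l_0$, then the reverse of $\bv$ is $\leq_c$ the vector in the fourth column. For $(k,l)=(k_0,l_0)$, the six shapes become the last six vectors of Proposition \ref{prop:infinite}, so $\bv$ is infinite whenever $k\geq k_0$ and $l\geq l_0$. This proves the criterion, and list \ref{app:fin} spells it out.

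It remains to compare with list \ref{app:inf}. We have shown that, up to reversal, the infinite vectors are those which split in three and those in the table with $k\geq k_0$ and $l\geq l_0$. The first five rows give item (d), and the sixth falls under (c). The vectors in (a) and (b) split in three. A vector in (c) which does not split in three belongs to the sixth row, by Lemma \ref{lem:shapes}. Finally, let $\bv$ split in three and lie in neither (a) nor (c). A segment of length one is an entry $\geq2$. So the three segments have lengths $1,1,2$ or $1,2,2$ in some order, and those of length two equal $(1,1)$. Hence $\bv$ or its reverse lies in (b). \qed

\appendix
\section{Case lists}

The following lists are to be read up to reversal. They contain the same vectors as the two diagrams of \cite[Appendix~B]{BB}, with the classical case of one block added.

\subsection{Infinite cases}\label{app:inf}

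\begin{enumerate}[(a)]
\item Vectors with at least six entries, or with at least three entries $\geq2$.
\item $(1,1,k,l)$, $(k,1,1,l)$, $(1,1,k,1,1)$ and $(1,1,1,1,k)$ with $k,l\geq2$.
\item Vectors with five entries, at least two of which are $\geq2$.
\item $(k,l)$ with $k,l\geq6$;\quad $(1,k,l)$ with $k\geq4$, $l\geq6$;\quad $(1,k,l,1)$ and $(k,1,l)$ with $k,l\geq4$;\quad $(1,k,1,l)$ with $k\geq2$, $l\geq4$.
\end{enumerate}

\subsection{Finite cases}\label{app:fin}

Here $1\leq i\leq5$, $1\leq j\leq3$ and $k\geq1$.
\[
\begin{array}{c|l}
\text{blocks} & \bv\\ \hline
1 & (k)\\
2 & (i,k)\\
3 & (1,k,i),\ (1,j,k),\ (j,1,k)\\
4 & (1,1,1,k),\ (1,j,k,1),\ (1,k,1,j)\\
5 & (1,1,1,k,1)
\end{array}
\]

\end{document}
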